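# Chiral Cherenkov radiation in hot nuclear matter with multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate at which a $CP$-odd domain of the quark-gluon plasma emits photons of given helicity is computed at complete leading order in the strong coupling. Multiple scattering is resummed, and the quark thermal mass and the plasma frequency are retained. The chiral Cherenkov radiation and the conventional collinear radiation are two limits of one function, for which two inequalities are proved. The first shows that the decay and annihilation channels favor opposite helicities at any strength of the anomaly. The second is a sharp bound on every order of the expansion in the chiral conductivity. At $T=400$ MeV and $\sigma_\chi=1$ MeV the anomaly changes the yield of GeV photons by less than one part in a thousand. At low and high photon energies the difference between the two helicity rates tends to one half of its collisionless value, independently of the strong coupling.

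## I. INTRODUCTION

The yield of direct photons in relativistic heavy-ion collisions has long been hard to reproduce with the conventional sources [1, 2]. In the quark-gluon plasma (QGP) these sources are the $2\leftrightarrow2$ reactions and the collinear bremsstrahlung and annihilation, the last two being subject to the Landau-Pomeranchuk-Migdal (LPM) effect [3]. Tuchin [4] proposed an additional one. Inside a $CP$-odd domain the photon acquires a helicity-dependent squared mass $m_A^2$ [5], which opens the channels $q\to q\gamma$ and $q\bar q\to\gamma$. This is the vacuum, or chiral, Cherenkov radiation [6, 7]. In [4] both thermal rates were computed for quarks that do not scatter, and were evaluated for $|m_A|$ much larger than the quark thermal mass $m$ and the plasma frequency $\omega_{\rm pl}$.

The collisionless theory has since been extended to a time-dependent chiral conductivity [8] and to a finite chiral chemical potential [9], and has been solved exactly for a charge in anisotropic matter [10]. Hansen and Tuchin [11] included a single scattering. Their cross section diverges at the Cherenkov angle and is regulated by a relaxation time, see also [9]. Thermal rates in a chirally imbalanced plasma were obtained in [12, 13], the first of which includes the LPM effect, but only for photons on the light cone. A Cherenkov-like modification of the LPM interference in a non-chiral medium was studied in [14].

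In the QGP the photon formation time and the time between soft collisions are both of order $1/g^2T$, so any number of collisions must be allowed. The ladder equation that does this away from the light cone is known from the theory of dilepton production [15–17], and it is taken over here. The new results are its application to the chiral photon modes, the inequalities (18) and (24) for its solution, and their consequences for the photon yield and polarization. Neither inequality requires an expansion in the number of scatterings or a logarithmic approximation.

Secs. II and III describe the medium and the photon modes. The rate and its properties are derived in Sec. IV, and Sec. V applies them to the QGP.

## II. QUARK-GLUON PLASMA WITH $CP$-ODD DOMAINS

The model is that of [4]. A domain is described by a pseudoscalar field $\theta$ with the coupling $-\frac{c_A}{4}\theta F_{\mu\nu}\tilde F^{\mu\nu}$. The derivatives $\sigma_\chi=c_A\dot\theta$ and $\mathbf b=c_A\nabla\theta$ are constant, and the Ampère law becomes

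$$\nabla\times\mathbf B=\dot{\mathbf E}+\mathbf j+\sigma_\chi\mathbf B+\mathbf b\times\mathbf E. \tag{1}$$

Quarks and gluons are in the parity-symmetric equilibrium state with zero chemical potentials. Each quark spin state has occupation $f(\varepsilon)=1/(e^{\varepsilon/T}+1)$.

A hard quark has the asymptotic mass $m=gT/\sqrt3$. It receives transverse momentum $\mathbf q$ at the rate $C(q)\,d^2q/(2\pi)^2$, where [18]

$$C(q)=\frac{g^2C_FT\,m_D^2}{q^2(q^2+m_D^2)}, \tag{2}$$

$C_F=4/3$, and $m_D$ is the gluon Debye mass. A pair of transverse size $r$ loses coherence at the rate

$$\mathcal C(r)=\int\!\frac{d^2q}{(2\pi)^2}\,C(q)\left(1-e^{i\mathbf q\cdot\mathbf r}\right)=\int_0^\infty\!\frac{du}{2\pi u}\,[1-J_0(u)]\;q^2C(q)\Big|_{q=u/r}. \tag{3}$$

Since $q^2C(q)$ decreases with $q$, the last form shows that $\mathcal C$ increases with $r$. Since $q^4C(q)$ increases with $q$, it also shows that $\mathcal C/r^2$ decreases. Hence

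$$0\le\tau\le1,\qquad \tau\equiv\frac{d\ln\mathcal C}{d\ln r^2}. \tag{4}$$

At small distances $\mathcal C\propto r^2\ln(1/r)$. The inequalities below use only (4) and the convergence of $\int_0\mathcal C\,dr/r$. They therefore hold for any smooth positive $\mathcal C$ with these two properties.

## III. PHOTON DISPERSION RELATION

The circular polarization vectors satisfy $i\hat{\mathbf k}\times\boldsymbol\epsilon_\lambda=\lambda\boldsymbol\epsilon_\lambda$ with $\lambda=\pm1$. Inserting a plane wave of high frequency into (1) gives

$$M_\lambda^2\equiv\omega^2-k^2=\omega_{\rm pl}^2+m_A^2,\qquad m_A^2=-\lambda\sigma\omega,\qquad \sigma\equiv\sigma_\chi+\mathbf b\cdot\hat{\mathbf k}, \tag{5}$$

where $\omega_{\rm pl}\sim eT$ comes from the ordinary current $\mathbf j$.

The power counting is $\omega\sim T$ and $|M_\lambda^2|\lesssim g^2T^2$, with no assumption on the ratios $|m_A|/m$ and $|m_A|/\omega_{\rm pl}$. The parameter $\sigma\omega/m^2$ is kept to all orders. Corrections of relative size $\sigma/T$ are of higher order in $g$ and are dropped. Because $e\ll g$, we take $\omega_{\rm pl}<2m$.

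## IV. PHOTON RADIATION RATE

### A. Multiple scattering

To first order in the quark-photon coupling, the emission rate is given by the Wightman function of the electromagnetic current, projected on $\boldsymbol\epsilon_\lambda$ and evaluated on the shell (5). Rotational and parity invariance of the ensemble make its transverse part proportional to the unit matrix. Denoting the transverse trace by $\Pi_T^<$, we have

$$\omega\frac{d\Gamma_\lambda}{d^3k}=\frac{\Pi_T^<(\omega,M_\lambda^2)}{4(2\pi)^3}. \tag{6}$$

The leading-order $\Pi_T^<$ was derived in [3, 15]. We use it in the form given in Sec. 2.3 of [16], which holds for both signs of $M^2$. It is the sum of two parts. The $2\leftrightarrow2$ part does not depend on $M^2$ and equals that of real photons. The collinear part is

$$\Pi^<_{T,\rm coll}=\frac{e^2N_c\sum_fQ_f^2}{4\pi\omega}\int_{-\infty}^{\infty}\!d\xi\,\frac{W(\xi)}{\zeta^2}\,{\rm Re}\!\int\!\frac{d^2p}{(2\pi)^2}\,2\mathbf p\cdot\boldsymbol\Phi(\mathbf p), \tag{7}$$

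$$2\mathbf p=i\,\frac{p^2+\kappa}{2\omega\zeta}\,\boldsymbol\Phi(\mathbf p)+\int\!\frac{d^2q}{(2\pi)^2}\,C(q)\,[\boldsymbol\Phi(\mathbf p)-\boldsymbol\Phi(\mathbf p+\mathbf q)]. \tag{8}$$

Here $\omega\xi$ is the energy of the outgoing quark, and

$$\zeta=\xi(1+\xi),\qquad \kappa=m^2+\zeta M^2,\qquad W=(1+2\zeta)\,f(\omega(1+\xi))\,[1-f(\omega\xi)]. \tag{9}$$

The regions $\xi>0$ and $\xi<-1$ describe radiation by quarks and antiquarks. They contribute equally and form the decay channel, where $\zeta>0$. The region $-1<\xi<0$ is the annihilation channel, where $-1/4\le\zeta<0$.

Following [15], we pass to the transverse coordinate, so that (8) reads $(\kappa-\nabla^2-2i\omega\zeta\,\mathcal C)\boldsymbol\Phi=-4\omega\zeta\nabla\delta^2(\mathbf r)$. For $\zeta>0$ set $\boldsymbol\Phi=(2\omega\zeta/\pi)(\mathbf r/r^2)\,h(s)$ with $s=r^2/4$. For $\zeta<0$ use $h^*$ in place of $h$. In both cases

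$$s\,h''=[\kappa-iU(s)]\,h,\qquad U=2\omega|\zeta|\,\mathcal C,\qquad h(0)=1,\quad h(\infty)=0. \tag{10}$$

By (4), $sU'=\tau U$. Near the origin $h'=\kappa\ln s+{\rm const}+o(1)$, so the limit

$$F(\kappa)={\rm Im}\,h'(0^+) \tag{11}$$

exists. The momentum integral in (7) has real part $2\,{\rm Im}\,\nabla\cdot\boldsymbol\Phi(0)=2\omega|\zeta|F/\pi$. The collinear part of the rate (6) is therefore

$$\boxed{\;R_\lambda=\mathcal N\int_{-\infty}^{\infty}\frac{d\xi}{|\zeta|}\,W(\xi)\,F(\kappa_0-\lambda\zeta\sigma\omega),\qquad \kappa_0=m^2+\zeta\omega_{\rm pl}^2,\qquad \mathcal N=\frac{e^2N_c\sum_fQ_f^2}{2(2\pi)^5}.\;} \tag{12}$$

Note that $\kappa_0>0$ for all $\xi$. The complete leading-order rate of helicity $\lambda$ is $R_\lambda$ plus one half of the $2\leftrightarrow2$ rate of [3].

Equation (10) implies that the flux $j={\rm Im}(h^*h')$ obeys $j'=-U|h|^2/s$. Thus

$$j(s)=\int_s^\infty U|h|^2\,\frac{dt}{t},\qquad F=j(0)>0. \tag{13}$$

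In particular, the decaying solution has no zeros, including at $s=0$, and can be normalized as in (10) for every real $\kappa$. At large $s$ its logarithmic derivative approaches $-\sqrt{(\kappa-iU)/s}$. This is bounded, and it makes $h$ fall at least as fast as $e^{-c\sqrt s}$, uniformly for $\kappa$ in a complex neighborhood of any real point. It follows that $F$ is analytic on the whole real axis and that all boundary terms at infinity below vanish. The resummed rate has no threshold and needs no regulator.

At $\sigma=\omega_{\rm pl}=0$, Eq. (12) is the conventional rate [3]. In the limit $U\to0^+$ the solution of (10) is

$$h_0=2\sqrt{\kappa s}\,K_1(2\sqrt{\kappa s}),\qquad F=\pi|\kappa|\,\Theta(-\kappa), \tag{14}$$

where $\kappa\to\kappa-i0$ and $\Theta$ is the step function. This is the chiral Cherenkov radiation. At $\omega_{\rm pl}=0$ it reproduces Eqs. (20) and (33) of [4], with two differences.

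First, (12) is larger by a factor of 2 in the decay channel and 4 in the annihilation channel. Since $f$ is the occupation of one spin state, the initial spins must be summed rather than averaged. Second, [4] treats $m$ as a Dirac mass, which adds a helicity-flip term. That term is absent for a thermal mass, which preserves chirality.

### B. Sign of the helicity difference

According to (12), the two helicities probe $F$ at the points $\kappa_0\mp\delta$. Take $\delta>0$, let $h_1$ and $h_2$ solve (10) at $\kappa_0-\delta$ and $\kappa_0+\delta$ respectively, and put $d=h_1-h_2$. Subtracting the two equations gives

$$\delta\,(h_1+h_2)=(\kappa_0-iU)\,d-s\,d''. \tag{15}$$

Multiply by $d^*$ and take the real part. The left side becomes $\delta\,(|h_1|^2-|h_2|^2)$. Integrating with the weight $U/s$ and using (13), we find for $\Delta F=F(\kappa_0-\delta)-F(\kappa_0+\delta)$

$$\delta\,\Delta F=\int_0^\infty\! ds\left[\frac{\kappa_0U}{s}|d|^2+U|d'|^2+U'\,{\rm Re}(d^*d')\right]. \tag{16}$$

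One integration by parts was made. It leaves no boundary term at the origin, because $d=O(s\ln s)$ and $d'=O(\ln s)$.

The last term of (16) has no definite sign. We subtract from the integrand the total derivative

$$\left(\frac{U|d|^2}{2s}\right)'=\frac Us\,{\rm Re}(d^*d')-\frac{(1-\tau)U}{2s^2}|d|^2,$$

whose integral vanishes, and complete the square as in the proof of Hardy's inequality. This yields the identity

$$\delta\,\Delta F=\int_0^\infty\! ds\;U\left\{\left|d'-\frac{1-\tau}{2s}\,d\right|^2+\left[\frac{1-\tau^2}{4s^2}+\frac{\kappa_0}{s}\right]|d|^2\right\}. \tag{17}$$

By (4) every term is non-negative, and by (15) $d$ is not identically zero. Therefore

$$\boxed{\;F(\kappa_0-\delta)>F(\kappa_0+\delta)\qquad\text{for all }\kappa_0>0,\ \delta>0.\;} \tag{18}$$

There is no upper restriction on $\delta$, so (18) covers the Cherenkov region $\kappa_0-\delta<0$. It also shows that $F$ decreases for $\kappa>0$.

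### C. Size of the anomalous terms

Now let $\kappa>0$. We bound the derivatives of $F$ by comparing $h$ with the free solution $h_0$ of (14), which is positive and satisfies $\int_0^\infty h_0^2\,ds=1/(3\kappa)$.

Write $h=\rho e^{i\varphi}$. The real part of (10) is $s\rho''=(\kappa+s\varphi'^2)\rho$, so that $(\rho'h_0-\rho h_0')'=\varphi'^2\rho h_0\ge0$. This Wronskian vanishes at infinity and hence is non-positive. Thus $\rho/h_0$ does not increase:

$$\frac{\rho(t)}{\rho(s)}\le\frac{h_0(t)}{h_0(s)}\qquad\text{for }t\ge s. \tag{19}$$

The integrand of (13) is $h_0^2$ times the function $(U/t)(\rho/h_0)^2$, which does not increase, by (4) and (19). The mean of this function over $[s,\infty)$ with the weight $h_0^2$ cannot exceed its mean over $[0,\infty)$. This gives

$$j(s)\le F\,L_0(s),\qquad L_0(s)\equiv3\kappa\int_s^\infty h_0^2\,dt. \tag{20}$$

Next consider $y=h'/h$, which obeys a Riccati equation, and expand it in a shift of $\kappa$:

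$$y'+y^2=\frac{\kappa-iU}{s},\qquad y(s;\kappa-\delta)=\sum_{n\ge0}y_n(s)\,\delta^n. \tag{21}$$

By (11), ${\rm Im}\,y_n(0^+)=(-1)^nF^{(n)}(\kappa)/n!$. Collecting powers of $\delta$ and using $h^2$ as the integrating factor, we obtain

$$y_1(s)=\int_s^\infty\frac{h^2(t)}{h^2(s)}\,\frac{dt}{t},\qquad y_n(s)=\int_s^\infty\frac{h^2(t)}{h^2(s)}\sum_{a=1}^{n-1}y_a\,y_{n-a}\,dt\quad(n\ge2). \tag{22}$$

Let $Y_n$ be the corresponding coefficients of $Y=h_0'/h_0$. They obey (22) with $h_0$ in place of $h$. Induction on $n$, using (19), gives $|y_n|\le Y_n$ for $n\ge1$.

The imaginary part of (21) gives a recursion for $I_n=\rho^2\,{\rm Im}\,y_n$:

$$I_0=j,\qquad I_n(s)=2\sum_{a=1}^n\int_s^\infty({\rm Re}\,y_a)\,I_{n-a}\,dt. \tag{23}$$

Define $L_n$ by the same recursion, with $Y_a$ in place of ${\rm Re}\,y_a$ and with $L_0$ from (20). A second induction, starting from (20), gives $|I_n|\le F L_n$.

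To evaluate $L_n(0)$, introduce

$$z(s;\delta)=\frac{3\kappa}{h_0^2(s;\kappa-\delta)}\int_s^\infty h_0^2(t;\kappa-\delta)\,dt=\sum_{n\ge0}z_n(s)\,\delta^n.$$

It satisfies $z'+2Y(s;\kappa-\delta)\,z=-3\kappa$. Expanding this equation in $\delta$ shows that $h_0^2z_n$ obeys the recursion of $L_n$, with the same first term. Hence $L_n=h_0^2z_n$. Since $z(0;\delta)=\kappa/(\kappa-\delta)$, we have $L_n(0)=\kappa^{-n}$, and so

$$\boxed{\;\left|F^{(n)}(\kappa)\right|\le\frac{n!}{\kappa^n}\,F(\kappa)\qquad\text{for all }\kappa>0,\ n\ge1.\;} \tag{24}$$

No constant in (24) can be improved within the class (4). For $U=ws$ with $w\to0$, Eq. (13) gives $F\simeq w/(3\kappa)$, which saturates the bound for every $n$. Up to a logarithm, this $1/\kappa$ law is the non-resonant single-scattering result of [11]. Equation (24) shows that no number of rescatterings makes the rate more sensitive to the anomaly than this law.

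The Taylor series of $F$ at $\kappa_0$ thus converges for $x=|\delta|/\kappa_0<1$. Summing its odd and even parts separately,

$$\frac{|F(\kappa_0-\delta)-F(\kappa_0+\delta)|}{2F(\kappa_0)}\le\frac{x}{1-x^2},\qquad \left|\frac{F(\kappa_0-\delta)+F(\kappa_0+\delta)}{2F(\kappa_0)}-1\right|\le\frac{x^2}{1-x^2}. \tag{25}$$

To integrate over $\xi$ we also need the dependence on $U$. Linearizing the Riccati equation gives, for any real $\kappa$,

$$\frac{\delta F}{\delta U(s)}=\frac{{\rm Re}\,h^2(s)}{s}. \tag{26}$$

Moreover, the substitution $s\to cs$ in (10) shows that $F[c\kappa;\,cU(cs)]=cF[\kappa;U(s)]$. Its derivative at $c=1$ is $\kappa F'+\int_0^\infty(1+\tau)\,U\,{\rm Re}\,h^2\,ds/s=F$. Since $|{\rm Re}\,h^2|\le|h|^2$, comparison with (13) yields

$$\frac{\partial}{\partial\epsilon}\,\frac{F[\kappa;\epsilon U]}{\epsilon}\le0,\qquad |\kappa F'|\le3F. \tag{27}$$

In particular, $F$ grows at most linearly with the strength of $U$ and at most as $|\kappa|^3$.

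### D. Decay channel

Let $R_0$ be the value of (12) at $\sigma=0$. For each channel we define the helicity asymmetry and the relative change of the yield,

$$P=\frac{R_+-R_-}{2R_0},\qquad E=\frac{R_++R_-}{2R_0}-1. \tag{28}$$

In the decay channel $\zeta>0$, so the helicity $\lambda={\rm sgn}\,\sigma$ has the smaller argument of $F$ in (12). By (18),

$$\sigma P_D>0\qquad\text{for every }\sigma\ne0. \tag{29}$$

To bound the magnitude, put $\eta=|\sigma|\omega/m^2$ and split the integral over $\xi>0$ at the point $\xi_*$ where $\eta\zeta=1/2$. Below this point $x\le\eta\zeta\le1/2$, and the right sides of (25) are at most $\frac43\eta\zeta$ and $\frac43\eta^2\zeta^2$.

These expressions must be averaged with the weight $WF(\kappa_0)/\zeta$. The factor $F(\kappa_0)/\zeta$ decreases with $\zeta$: the dependence through $U\propto\zeta$ is controlled by (27), and that through $\kappa_0$ by (18). By Chebyshev's integral inequality, omitting this factor can only raise the average of $\zeta^n$. Thus

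$$|P_D|\le\tfrac43\,\eta\,\langle\zeta\rangle+\mathcal R,\qquad |E_D|\le\tfrac43\,\eta^2\langle\zeta^2\rangle+\mathcal R,\qquad \langle\zeta^n\rangle=\frac{\int_0^\infty W\zeta^n\,d\xi}{\int_0^\infty W\,d\xi}. \tag{30}$$

The remainder $\mathcal R$ comes from $\xi>\xi_*$. By (27) it is bounded by $e^{-\omega\xi_*/T}$ times a polynomial in $\xi_*$, so it vanishes faster than any power of $\sigma$. Apart from $\mathcal R$, the bounds (30) do not depend on the collision kernel.

The moments can be bounded by elementary functions. The product of thermal factors in $W$ equals $e^{-\omega(1+\xi)/T}$ times a number between $1/[2(1+e^{-\omega/T})]$ and 1. With $v=T/\omega$ this gives

$$\langle\zeta^n\rangle\le2\left(1+e^{-\omega/T}\right)\frac{c_n+2c_{n+1}}{1+2c_1},\qquad c_n=\int_0^\infty\frac{d\xi}{v}\,\zeta^ne^{-\xi/v}, \tag{31}$$

where $c_1=v+2v^2$, $c_2=2v^2+12v^3+24v^4$ and $c_3=6v^3+72v^4+360v^5+720v^6$.

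### E. Annihilation channel

Here $\zeta<0$, and (18) selects the opposite helicity:

$$\sigma P_A<0\qquad\text{for every }\sigma\neq0. \tag{32}$$

Since $|\zeta|\le1/4$, the whole channel has $x\le x_A\equiv|\sigma|\omega/(4m^2-\omega_{\rm pl}^2)$. For $x_A<1$, Eq. (25) gives, with no remainder,

$$|P_A|\le\frac{x_A}{1-x_A^2},\qquad |E_A|\le\frac{x_A^2}{1-x_A^2}. \tag{33}$$

The range $x_A<1$ is exactly the one in which collisionless annihilation is forbidden. Equation (32) shows that the channel is polarized there as well.

### F. Low and high photon energies

In this subsection we neglect $\omega_{\rm pl}$ and work to first order in $\sigma$, so that (12) gives

$$R_+-R_-=-2\mathcal N\sigma\omega\int_{-\infty}^\infty d\xi\;{\rm sgn}(\zeta)\,W(\xi)\,F'(m^2). \tag{34}$$

For $\omega\ll T$ the weight $W$ is concentrated in the decay channel at $|\xi|\sim T/\omega$. For $\omega\gg T$ it is concentrated in the annihilation channel, the decay channel being suppressed by $T/\omega$. In both cases $\omega|\zeta|\gg T$, so that $U$ is large.

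Define $s_1$ by $s_1U(s_1)=1$ and rescale $s=s_1t$, which leaves $F'$ unchanged. As $\omega|\zeta|\to\infty$ we have $s_1\to0$, and the rescaled $\kappa$ tends to zero. Because $\mathcal C\propto s\ln(1/s)$ at small $s$, the rescaled potential $U(s_1t)/U(s_1)$ tends to $t$. We therefore need $F'(0)$ for the potential $U=ws$, which is Migdal's approximation [19].

For this potential (10) is Whittaker's equation. With $\gamma=\sqrt w\,e^{-i\pi/4}$ and $a=\kappa/(2\gamma)$, the solution is $h=\Gamma(1+a)\,W_{-a,1/2}(2\gamma s)$. Near the origin $h'=-\gamma+\kappa[\ln(2\gamma s)+\psi(1+a)+2\gamma_E]+o(1)$, and hence

$$F=\sqrt{\frac w2}+\kappa\left[{\rm Im}\,\psi\!\left(1+\frac{\kappa\,e^{i\pi/4}}{2\sqrt w}\right)-\frac\pi4\right]. \tag{35}$$

This tends to $w/(3\kappa)$ for $\kappa\gg\sqrt w$ and to the Cherenkov value $\pi|\kappa|$ for $-\kappa\gg\sqrt w$.

At the origin the slope is $F'(0)=-\pi/4$, whatever the value of $w$. For small $\delta$ this gives $F(-\delta)-F(\delta)\simeq\pi\delta/2$, while the collisionless function (14) gives $\pi\delta$. Strong scattering thus reduces the helicity difference to exactly one half of its value for free massless quarks.

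For $\omega\ll T$ one has $\int_0^\infty W\,d\xi\to(\pi^2/3)(T/\omega)^3$, and for $\omega\gg T$ one has $\int_{-1}^0W\,d\xi\to\frac23e^{-\omega/T}$. The $2\leftrightarrow2$ part cancels in the difference, so that

$$\omega\frac{d(\Gamma_+-\Gamma_-)}{d^3k}\simeq\frac{\pi}{3}\,\mathcal N\sigma\omega\times\begin{cases}\pi^2\,T^3/\omega^3, & \omega\ll T,\\[2pt] -\,e^{-\omega/T}, & \omega\gg T.\end{cases} \tag{36}$$

These are limits of the leading-order formula, and their corrections decrease only as an inverse logarithm. They contain neither $g$ nor $m$. Since they have opposite signs, the net polarization changes sign at an intermediate energy. This reversal was noticed in [4] for free massless quarks. Equation (36) shows that it survives in the opposite regime, where the anomaly is weak and collisions dominate.

## V. DISCUSSION AND SUMMARY

The main results are the rate (12) and the inequalities (18) and (24), together with their consequences (29), (30), (32), (33) and (36). The chiral Cherenkov rate is a limit of the conventional collinear rate evaluated on the chiral photon shell, so the two should not be added.

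Reaching that limit requires more than crossing the collisionless threshold. Writing $\mathcal C\simeq\hat q\,r^2/4$ gives $w=2\omega|\zeta|\hat q$, and (35) then imposes the additional condition $\sigma^2\omega|\zeta|\gg2\hat q$. For a weak anomaly the helicity difference is linear in $\sigma$, whereas the total yield changes only at order $\sigma^2$. It contains no term proportional to $|\sigma|$.

As an illustration take the values used in [4], namely $T=400$ MeV, $\sigma=1$ MeV and $\omega_{\rm pl}=35$ MeV. With $g=2$ one has $m^2\approx0.213$ GeV$^2$. Equations (30), (31) and (33) give the following upper bounds.

| $\omega$ (GeV) | $\lvert P_D\rvert$ | $\lvert E_D\rvert$ | $\lvert P_A\rvert$ | $\lvert E_A\rvert$ |
|---|---|---|---|---|
| 1 | $2.3\times10^{-2}$ | $5.1\times10^{-4}$ | $1.2\times10^{-3}$ | $1.4\times10^{-6}$ |
| 2 | $1.2\times10^{-2}$ | $1.4\times10^{-4}$ | $2.4\times10^{-3}$ | $5.6\times10^{-6}$ |
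| 4 | $7.7\times10^{-3}$ | $5.3\times10^{-5}$ | $4.7\times10^{-3}$ | $2.3\times10^{-5}$ |

The table omits the remainder $\mathcal R$. Its polynomial prefactor has not been computed, but its Boltzmann factor is below $e^{-24}$ in all three cases.

For the total rate, $P$ and $E$ are weighted averages over the two channels and the $2\leftrightarrow2$ part, which contributes zero. They are therefore bounded by the decay-channel entries. At these energies the results do not support the estimate of [4] that the anomalous contribution is comparable to the conventional one. The leading effect of a domain is a circular polarization of at most a few percent, whose sign follows that of $\sigma$.

The inequalities are exact properties of (10), but their application to the QGP rests on the leading-order collinear approximation, so the table is only indicative at $g=2$. They continue to hold for any improved collision kernel that satisfies (4). They do not fix the sign of the small quantity $E$. Two effects lie outside the model: a variation of $\sigma$ within the photon formation time [8], and a chiral imbalance in the quark distributions, which polarizes photons by a separate mechanism [12].

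## References

[1] A. Adare et al. (PHENIX), Phys. Rev. Lett. 104, 132301 (2010); J. Adam et al. (ALICE), Phys. Lett. B 754, 235 (2016).

[2] J.-F. Paquet et al., Phys. Rev. C 93, 044906 (2016).

[3] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 11, 057 (2001); JHEP 12, 009 (2001).

[4] K. Tuchin, "Photon radiation in hot nuclear matter by means of chiral anomalies," arXiv:1903.02629. Equation numbers refer to the version of March 2019.

[5] S. M. Carroll, G. B. Field and R. Jackiw, Phys. Rev. D 41, 1231 (1990).

[6] R. Lehnert and R. Potting, Phys. Rev. Lett. 93, 110402 (2004).

[7] K. Tuchin, Phys. Lett. B 786, 249 (2018); X.-G. Huang and K. Tuchin, Phys. Rev. Lett. 121, 182301 (2018).

[8] K. Tuchin, arXiv:2507.07324; arXiv:2604.21872.

[9] J. D. Kroth and K. Tuchin, arXiv:2606.28118.

[10] R. Martínez von Dossow and L. F. Urrutia, arXiv:2606.10985.

[11] J. Hansen and K. Tuchin, "Electromagnetic bremsstrahlung and energy loss in chiral medium," arXiv:2307.05761.

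[12] K. A. Mamo and H.-U. Yee, Phys. Rev. D 93, 065053 (2016), arXiv:1512.01316.

[13] S. Duari, N. Chaudhuri, P. Roy and S. Sarkar, arXiv:2608.30264.

[14] A. Majumder and X.-N. Wang, arXiv:nucl-th/0507062.

[15] P. Aurenche, F. Gelis, G. D. Moore and H. Zaraket, "Landau-Pomeranchuk-Migdal resummation for dilepton production," arXiv:hep-ph/0211036.

[16] J. Ghiglieri and G. D. Moore, "Low mass thermal dilepton production at NLO in a weakly coupled quark-gluon plasma," arXiv:1410.4203, Eqs. (2.10), (2.11) and (2.13).

[17] G. Jackson and M. Laine, "Testing thermal photon and dilepton rates," arXiv:1910.09567.

[18] P. Aurenche, F. Gelis and H. Zaraket, arXiv:hep-ph/0204146.

[19] A. B. Migdal, Phys. Rev. 103, 1811 (1956).
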